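# Designed complex projectors for exact single-projector nonlocal pseudopotentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** A construction is presented that gives a single Kleinman-Bylander projector the scattering properties of a semilocal, multiple-projector or all-electron Hamiltonian at every energy. The resulting potential is Hermitian, energy independent and confined to the core, but its radial function is allowed to be complex. We prove that such a projector exists if and only if the phase of the logarithmic derivative differs from that of the local potential by an amount that keeps one sign and never exceeds $\pi$. When these inequalities are strict, one smooth projector matches any number of reference energies to any order, without ghost states. For a given local potential, finding the most accurate projector is a convex problem. Real projectors cannot in general reach the same accuracy. The criterion is verified analytically for the Coulomb potential.

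PACS: 31.15.A, 71.15.Hz

---

A pseudopotential (PS) stands in for the nucleus and core electrons of an atom [1]. Its cost in a large calculation grows with the number of its nonlocal projectors. Its transferability depends on how closely it follows the all-electron (AE) logarithmic derivatives at the core radius $r_c$ as the energy varies.

Norm-conserving semilocal (SL) potentials reproduce the logarithmic derivative and its slope at one reference energy [2]. The agreement was later extended by one further order [3], and the existence of optimal SL potentials has been proved [4]. The separable form of Kleinman and Bylander (KB) is much cheaper to apply, since it has one projector per angular momentum [5]. It is again exact only at the reference energy, and it may have ghost states [6].

Ramer and Rappe showed that the KB form can be far more accurate than its SL parent [7]. In their designed nonlocal (DNL) method, a square step is added to the local potential and compensated in the projectors. Its height and radius are fitted to a second atomic configuration. The evidence is numerical, and Hamann has noted that no systematic rule is known for improving a KB potential in this way [8].

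Systematic improvement has instead come from adding projectors [9]. The constructions of Vanderbilt [10] and Hamann [8] spend one projector on each reference energy. Most recently, Quinzi, Chiarotti and Marzari fitted seven reference energies with three projectors by making the potential energy dependent [11].

Rank-one potentials have also been studied as an inverse problem. A phase shift of suitable sign and size determines the squared modulus of a form factor [12], but the usual square root is not confined to a given radius. On a finite interval, the spectra attainable by rank-one perturbations under a fixed boundary condition are known [13]. A PS must be confined to the core and must also work for every boundary condition at once.

In this paper we show that one complex projector can meet both requirements, and we determine exactly when it does. The main tool is the Fejér-Riesz factorization of a nonnegative function as a squared modulus. We borrow its use in convex optimization from filter design [14]. A related factorization underlies determinantal representations of stable polynomials [15].

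We use Rydberg units and treat one angular momentum $l$ at a time. Let $\mathcal D$ be the space of radial functions on $(0,r_c)$ with $f(0)=0$ and square-integrable derivative. A *core Hamiltonian* is a closed Hermitian form on $\mathcal D$ that is bounded below. The local one is

$$h[f]=\int_0^{r_c}\Big\{|f'|^2+\Big[\frac{l(l+1)}{r^2}+V(r)\Big]|f|^2\Big\}dr, \tag{1}$$

where the screened local potential $V$ is real and bounded and includes any augmentation. The associated operator has the boundary condition $f'(r_c)=0$. Its eigenvalues, or *levels*, $\lambda_n$ are simple, grow as $n^2$, and have spacings bounded below. Its real normalized eigenfunctions $e_n$ have boundary values $d_n=e_n(r_c)\ne0$.

The *target* to be reproduced is any Hermitian

$$H=h+W,\qquad |W[f]|\le C\int_0^{r_c}\frac{|f|^2}{r}\,dr. \tag{2}$$

This class includes SL potentials, potentials with any number of projectors, and the AE atom. We denote the levels of $H$ by $\mu_n$.

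Let $\langle\delta|f\rangle=f(r_c)$. The function $\psi=(H-E)^{-1}\delta$ solves the radial equation with unit slope at $r_c$. Hence

$$M(E)=\langle\delta|(H-E)^{-1}|\delta\rangle$$

is the inverse logarithmic derivative, and $M'(E)=\langle\psi|\psi\rangle$ is the core norm. With $N(E)$ the number of levels below $E$, we define the *phase*

$$\theta(E)=\pi N(E)+\arctan M(E), \tag{3}$$

taken continuous from the left at the levels. It increases strictly from $\theta(-\infty)=0$. It jumps, by a multiple of $\pi$, only at an eigenstate that vanishes at $r_c$, and this cannot happen for a local potential. The subscript 0 will mark quantities that belong to $h$.

A *projector* is $\beta=\sum\beta_ne_n$ with complex coefficients and $\|\beta\|_*^2=\sum|\beta_n|^2/\lambda_n<\infty$, the energy zero being chosen below $\lambda_1$. These are the continuous functionals on $\mathcal D$, so they act only inside the core. We consider

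$$H_\beta=h+\sigma|\beta\rangle\langle\beta|,\qquad\sigma=\pm1. \tag{4}$$

If $\phi$ solves the radial equation of $H_\beta$ at energy $\varepsilon$ and $\langle\beta|\phi\rangle\neq0$, then $\beta\propto(\varepsilon-h)\phi$. Equation (4) is therefore the KB form, with a pseudo-wavefunction that may be complex inside the core. Define

$$g_\beta(E)=\sum_n\frac{|\beta_n|^2}{\lambda_n-E},\qquad b_\beta(E)=\sum_n\frac{d_n\beta_n}{\lambda_n-E},\qquad\Delta_\beta=1+\sigma g_\beta .$$

For real $E$ away from the levels, the rank-one resolvent formula gives

$$M_\beta=M_0-\sigma\frac{|b_\beta|^2}{\Delta_\beta},\qquad N_\beta=\begin{cases}N_0,&\Delta_\beta>0,\\ N_0-\sigma,&\Delta_\beta<0.\end{cases} \tag{5}$$

The counting rule holds because, as the strength $s$ goes from 0 to $\sigma$, a level passes $E$ only when $1+sg_\beta(E)=0$ (compare Ref. [6]).

The same rule applies to the term $-\cot\alpha\,|\delta\rangle\langle\delta|$, which imposes $f'/f=\cot\alpha$ at $r_c$. For any core Hamiltonian and $0<\alpha\le\pi$, with $\alpha=\pi$ the Dirichlet limit, the number of eigenvalues below $E$ is then

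$$\#\{j\ge0:\ \alpha+j\pi<\theta(E)\}. \tag{6}$$

Thus the phase counts all states, and a ghost would raise it by $\pi$.

By the min-max principle and Eq. (6), $H_1\le H_2$ implies $\theta_1\ge\theta_2$. If $H_2-H_1$ is positive definite, the eigenvalues are strictly ordered, and choosing $\alpha+j\pi=\theta_2(E)$ gives $\theta_1(E)>\theta_2(E)$. We call this the *comparison principle*.

**Theorem 1.** *There is a projector with $\theta_\beta(E)=\theta(E)$ at all energies if and only if*

$$0\le\sigma\,[\theta_0(E)-\theta(E)]\le\pi\quad\text{for all real }E. \tag{7}$$

*Proof.* Two arctangents differ by less than $\pi$. Away from the levels, Eq. (7) therefore says that either

$$N=N_0\ \text{ and }\ \sigma(M_0-M)\ge0,\qquad\text{or}\qquad N=N_0-\sigma\ \text{ and }\ \sigma(M_0-M)\le0. \tag{8}$$

By Eq. (5), every $H_\beta$ satisfies this, which proves necessity. We prove sufficiency in four steps.

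1. *The level shifts are summable.* Choose the energy zero so that $(h-C/r)[f]\ge\int(\frac12|f'|^2+|f|^2)dr$. For $|s|\le1$, let $\epsilon_n(s)$ and $f_n$ be the eigenvalues and normalized eigenfunctions of $h+sC/r$. Since $|f(r)|^2\le r\int|f'|^2$,
$$\sum_n\frac{|f_n(r)|^2}{\epsilon_n(s)}=\sup_f\frac{|f(r)|^2}{(h+sC/r)[f]}\le2r .$$
The Hellmann-Feynman theorem then gives $\sum_n d\ln\epsilon_n/ds\le2Cr_c$. Both $\lambda_n$ and $\mu_n$ lie in $[\epsilon_n(-1),\epsilon_n(1)]$. Hence $\sum|\ln(\mu_n/\lambda_n)|\le4Cr_c$, and $\sum|\mu_n-\lambda_n|/\lambda_n<\infty$.

2. *An expansion rule.* Let $u(r,E)\sim r^{l+1}$ be the regular solution for $h$. Then $P(E)=u'(r_c,E)=P(0)\prod(1-E/\lambda_n)$ is entire of order $\frac12$. Call the negative real and negative imaginary half-axes the *two rays*. Suppose that $Pf$ is entire of order at most $\frac12$, that $f\to0$ along the two rays, and that the principal parts $c_n/(\lambda_n-E)$ of $f$ obey $\sum|c_n|/\lambda_n<\infty$. We claim that $f=\sum c_n/(\lambda_n-E)$.

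   The sum has the same properties. Its product with $P$ is bounded by a multiple of $\prod(1+|E|/\lambda_n)$, and it tends to zero on the rays because $|\lambda_n-E|\ge\lambda_n$ there. The difference between $f$ and the sum is an entire quotient of functions of order at most $\frac12$, so its order is at most $\frac12$. The rays bound sectors of opening $\pi/2$ and $3\pi/2$. As $\frac12<\frac23$, the Phragmén-Lindelöf theorem [16] shows that the difference is bounded. It is therefore constant, and hence zero.

3. *The moduli of the coefficients.* By step 1,
$$\Delta(E)=\prod_n\frac{\mu_n-E}{\lambda_n-E}$$
converges and tends to 1 along the two rays. By Eq. (8) the two sets of levels interlace. Each finite partial product thus has the form $1+\sigma\sum\tilde w_n/(\lambda_n-E)$ with $\tilde w_n\ge0$. Setting $E=0$ bounds $\sum\tilde w_n/\lambda_n$ uniformly. The limits $w_n\geq 0$ therefore satisfy $\sum w_n/\lambda_n<\infty$, and step 2 gives
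$$\Delta=1+\sigma\sum_n\frac{w_n}{\lambda_n-E}. \tag{9}$$

4. *The phases of the coefficients.* Put
$$\Phi=\sigma\Delta\,(M_0-M),\qquad F=P^2\Phi=\sigma\,[(P\Delta)(PM_0)-P\,(P\Delta M)]. \tag{10}$$
Here $P\Delta$ is a multiple of $\prod(1-E/\mu_n)$, so all four factors are entire of order at most $\frac12$. The sign of $\Delta$ is $(-1)^{N-N_0}$, so Eq. (8) gives $F\ge0$ on the real axis.

   By Hadamard's theorem [16], $F$ is a product over its zeros with no exponential factor. Its real zeros have even order, and the others come in conjugate pairs. Form the product $S$ over half of the real zeros and all zeros in the lower half-plane, normalized so that $|S|^2=F$ on the real axis. (If $F\equiv0$, take $S=0$.) Then $S$ has order at most $\frac12$.

   For $E$ and $z$ in the closed lower half-plane, $|E-z|\le|E-\bar z|$, and so $|S/P|^2\le|\Phi|$ there. Since $M_0$ and $M$ tend to zero along the two rays, so does $S/P$.

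   At $\lambda_n$ the function $\Delta M$ has at most a simple pole. By Eq. (9), the double pole of $\Phi$ therefore has coefficient $w_nd_n^2$. The principal part of $S/P$ is thus $d_n\beta_n/(\lambda_n-E)$ with $|\beta_n|^2=w_n$, and this defines a projector $\beta$. Because $\sum d_n^2/\lambda_n=M_0(0)$ is finite, the Cauchy-Schwarz inequality allows step 2 to be applied, giving $S/P=b_\beta$.

We now have $\Delta_\beta=\Delta$ and $|b_\beta|^2=\Phi$. Equations (5) and (8) yield $M_\beta=M$ and $N_\beta=N$. ∎

The agreement carries over to molecules and solids.

**Corollary.** *Let the core spheres be disjoint, with the Hamiltonian spherical inside them and arbitrary outside. Replacing finitely many channels by their forms from Theorem 1 gives a unitarily equivalent Hamiltonian, with identical wave functions outside the spheres. If a further potential $v$ varies by at most $\omega$ within each sphere, corresponding eigenvalues differ by at most $\omega$.*

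*Proof.* The operators $H$ and $H_\beta$ have the same levels and multiplicities, and $M$ and $M_\beta$ have the same residues. We can therefore map each eigenspace of $H$ unitarily onto that of $H_\beta$ while preserving the value at $r_c$. Use this map in each replaced channel and the identity elsewhere. The resulting unitary $U$ preserves continuity at the spheres and carries one energy form into the other. It commutes with any potential that is constant in each sphere. Hence $\|UvU^\dagger-v\|\le\omega$, and the min-max principle gives the bound. ∎

A useful projector must also be smooth. We say that $\beta$ has *order $p$* if $\sum\lambda_n^{2p}|\beta_n|^2<\infty$ and

$$(h^j\beta)(r_c)=\sum_n\lambda_n^jd_n\beta_n=0\qquad(0\le j<p).$$

For $V$ smooth on the core, $\beta$ and its first $2p-1$ derivatives then vanish at $r_c$. Given the summability condition, expanding $1/(\lambda_n-E)$ in powers of $1/E$ shows that the boundary conditions are equivalent to $E^pb_\beta\to0$ as $E\to-\infty$.

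Suppose that the target is a multiple-projector potential $W=\sum_it_i|\chi_i\rangle\langle\chi_i|$ obeying Eq. (7), and that every $\chi_i$ has order $p$. Then the exact projector of Theorem 1 also has order $p$.

To see this, let $\Gamma_{ij}=\langle\chi_i|(h-E)^{-1}|\chi_j\rangle$ and $t={\rm diag}(t_i)$. By the Weinstein-Aronszajn formula [17], $\det(1+t\Gamma)$ has the same zeros and poles as $\Delta$. Their quotient is entire, has no zeros, has order at most $\frac12$ and tends to 1 at $-\infty$, so the two are equal. At $\lambda_n$ the matrix $\Gamma$ is a rank-one pole term plus a remainder bounded uniformly in $n$. The determinant is linear in the rank-one term, so $|\beta_n|^2\le C'\sum_i|\langle e_n|\chi_i\rangle|^2$. Finally, $\Gamma\to0$ as $E\to-\infty$, and the resolvent formula gives $|b_\beta|^2=|\Delta(M_0-M)|\le C''\sum_i|b_{\chi_i}|^2$ there. These two bounds give the two conditions for order $p$.

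For SL and AE targets the exact projector may be a distribution, so we turn to finite expansions. For $n>p$, let $\mathcal B_{n,p}$ consist of the projectors of order $p$ spanned by $e_1,\dots,e_n$. When $V$ is constant in the core, these are sums of spherical Bessel functions.

Put $\Pi(E)=\prod_{j\le n}(\lambda_j-E)$. The map $\beta\mapsto q=\Pi b_\beta$ takes $\mathcal B_{n,p}$ one-to-one onto the complex polynomials of degree less than $n-p$. With $Q=|q|^2$ on the real axis,

$$|b_\beta|^2=\frac{Q}{\Pi^2},\qquad|\beta_j|^2=\frac{Q(\lambda_j)}{d_j^2\,\Pi'(\lambda_j)^2}. \tag{11}$$

Every nonnegative polynomial of degree at most $2(n-p-1)$ is such a $Q$, as one sees by pairing its roots. Both $g_\beta$ and $|b_\beta|^2$ are linear in $Q$. This gives a *merging rule*: for any $\gamma_1,\dots,\gamma_k\in\mathcal B_{n,p}$, there is a single $\gamma\in\mathcal B_{n,p}$ with $g_\gamma=\sum g_{\gamma_i}$ and $|b_\gamma|^2=\sum|b_{\gamma_i}|^2$.

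The union of the $\mathcal B_{n,p}$ over $n$ is dense in the norm $\|\cdot\|_*$. Indeed, a function $f\in\mathcal D$ annihilated by all of them must have $\langle e_n|f\rangle=d_n\,y(\lambda_n)$ for some polynomial $y$. But $\sum d_n^2=\infty$, because $\delta$ is not square integrable, and so $y=0$.

**Theorem 2.** *Suppose that both inequalities in Eq. (7) are strict at every energy. Choose any reference energies $E_1,\dots,E_K$ distinct from the levels of $h$ and $H$, any positive integers $m$ and $p$, any $E_{\max}$, and any $\tau>0$. Then for some $n$ there is a single projector $\gamma\in\mathcal B_{n,p}$ such that*

1. *$\theta_\gamma$ and $\theta$ agree exactly at every $E_i$, together with their first $m-1$ derivatives;*
2. *$|\theta_\gamma(E)-\theta(E)|<\tau$ for all $E\le E_{\max}$.*

For $m=2$, the first property is norm conservation at all $K$ energies. By Eq. (6), the second excludes any ghost below $E_{\max}$ that the target does not have.

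*Proof.* Let $\beta$ be the projector of Theorem 1. We first show that $b_\beta$ has infinitely many nonreal zeros.

Strictness forbids jumps of $\theta$, so every $\mu_n$ is simple and is a pole of $M$. The vectors $(P,PM_0)$ and $(P\Delta,P\Delta M)$ then never vanish on the real axis. By Eq. (10), $F$ is a nonzero multiple of $\sin(\theta_0-\theta)$ at each real energy, so it has no real zeros. In particular, all $\beta_n\ne0$ and all $b_\beta(E_i)\ne0$.

Taking residues in $(h-E)^{-1}\delta=u/P$ gives $F(\lambda_n)=|\beta_n|^2\|u(\cdot,\lambda_n)\|^2$. This tends to zero, by the standard bound $u=O(E^{-(l+1)/2})$ at large positive $E$ [18]. So $F$ is not a polynomial. Having order at most $\frac12$, it has infinitely many zeros, and so does $b_\beta$.

Let $z$ be one of them. Multiplying each $\beta_n$ by $(\lambda_n-\bar z)/(\lambda_n-z)$ gives the projector $\beta+(z-\bar z)(h-z)^{-1}\beta$. Since $b_\beta(z)=0$, this multiplies $b_\beta$ by $(E-\bar z)/(E-z)$. Both $g_\beta$ and $|b_\beta|^2$ are unchanged. This is the zero-flipping device of phase retrieval [19].

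Now let $J(\gamma)\in\mathbb R^{2mK}$ list the derivatives of order less than $m$ of $g_\gamma$ and $|b_\gamma|^2$ at the $E_i$. It is continuous in $\|\cdot\|_*$. Finite sums of such vectors form a convex cone, and we claim that $J(\beta)$ is an interior point.

If it is not, there is a nonzero linear functional $L$ with $L(J(\gamma))\ge0$ for all $\gamma$ and $L(J(\beta))=0$. We can write

$$L(J(\gamma))=\sum_n\rho(\lambda_n)|\gamma_n|^2+B(\gamma).$$

Here $\rho$ is a rational function whose partial-fraction coefficients are, up to factorials, the coefficients of $L$ on $g_\gamma$. The term $B$ is a Hermitian form in the $mK$ numbers $b_\gamma^{(j)}(E_i)$.

The null vectors of a nonnegative Hermitian form make up a linear space. This space contains $\beta$ and all its flips, and hence $(h-z)^{-1}\beta$ for infinitely many $z$. Take a nontrivial combination $\gamma$ of $mK+1$ of these for which all $b^{(j)}_\gamma(E_i)$ vanish. Pairing it with $e_n$ gives $\rho(\lambda_n)\gamma_n=0$. But $\gamma_n$ is $\beta_n$ times a nonzero rational function of $\lambda_n$, so $\gamma_n\ne0$ for large $n$. Therefore $\rho\equiv0$.

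The numbers $b_\gamma^{(j)}(E_i)$ can be prescribed freely, by Hermite interpolation with $q$. Since $b_\beta(E_i)\ne0$, the derivatives of $|b_\gamma|^2$ fill a neighborhood of their values for $\beta$. The remaining part of $L$ is a linear functional with an interior minimum, so it also vanishes. This contradiction proves the claim.

Choose a simplex in the cone with $J(\beta)$ in its interior and with vertices $Y_k$. For small $x>0$, the smaller simplex with vertices $(1-x)J(\beta)+xY_k$ also has $J(\beta)$ in its interior. These vertices are built from finitely many projectors. Replace each of them by a sufficiently close element of some $\mathcal B_{n,p}$. Then $J(\beta)$ is still a convex combination of the perturbed vertices.

The merging rule turns this combination into one $\gamma\in\mathcal B_{n,p}$ with $J(\gamma)=J(\beta)$. Equation (5) gives the first property.

By taking $x$ small and the replacements close, we can also make $g_\gamma$ and $|b_\gamma|^2$ arbitrarily close to $g_\beta$ and $|b_\beta|^2$ on any finite grid that avoids the levels. Choose a grid that starts where $\theta<\tau/2$, ends above $E_{\max}$, and has increments of $\theta$ below $\tau/2$. By Eq. (5) we can arrange $|\theta_\gamma-\theta|<\tau/2$ on the grid. Both phases are positive and increasing, so the second property follows. ∎

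The polynomial $Q$ also removes trial and error from the choice of projector, whether or not Eq. (7) holds. Let $\vartheta$ be any continuous phase to be fitted on an open energy window $I$. A natural choice is the AE phase less $\pi$ for each core state. Put $\eta=\sigma(\theta_0-\vartheta)$ and

$$\zeta(E)=(1+M_0^2)\,\Delta_\beta+(i-\sigma M_0)\,|b_\beta|^2 .$$

By Eq. (11), $\zeta$ is an affine function of $Q$.

**Theorem 3.** *Let $0<\tau<\pi/2$. A projector $\beta\in\mathcal B_{n,p}$ satisfies $|\theta_\beta-\vartheta|\le\tau$ on $I$ if and only if $-\tau\le\eta\le\pi+\tau$ on $I$ and*

$$\big|{\rm Im}\,(e^{-i\eta}\zeta)\big|\le\tan\tau\;{\rm Re}\,(e^{-i\eta}\zeta) \tag{12}$$

*at all $E\in I$ other than the $\lambda_j$. The admissible polynomials $Q\ge0$ therefore form a convex set.*

*Proof.* By Eq. (5), $\Delta_\beta(1+iM_\beta)(1-iM_0)$ equals $\bar\zeta$ for $\sigma=1$ and $\zeta$ for $\sigma=-1$. Its argument is $\theta_\beta-\theta_0$ modulo $2\pi$. Hence, apart from isolated energies, $\zeta$ is nonzero and has argument $\sigma(\theta_0-\theta_\beta)\in[0,\pi]$.

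This makes the condition on $\eta$ necessary. Given that condition, Eq. (12) says that the argument lies within $\tau$ of $\eta$, with no ambiguity of $2\pi$. The isolated energies follow by continuity from the left. At each energy, Eq. (12) is a pair of linear inequalities for $Q$. ∎

The globally smallest error in $\mathcal B_{n,p}$ can thus be bracketed by bisection on $\tau$, with a convex feasibility problem at each step. Softness constraints of the form $\sum a_j|\beta_j|^2\le{\rm const}$ are linear in $Q$ and may be added. The projector is recovered from the roots of $Q$.

Complex coefficients are essential to these results. Standard KB and DNL potentials have real projectors, and they obey an additional restriction.

**Theorem 4.** *Suppose that $M_0-M$ has a zero of odd order off the real axis. Then on any interval $I$, the error $\sup_I|\theta_\beta-\theta|$ has a positive lower bound over all real projectors with this local potential.*

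*Proof.* Suppose that a sequence of real projectors has errors tending to zero. On a closed subinterval free of the $\mu_n$, their functions $M_k$ eventually have no poles and converge uniformly to $M$.

Write $M_k=\sum a_j/(x_j-E)$ with $a_j\ge0$. For two interior points $E_1\ne E_2$, the difference quotient $\sum a_j/[(x_j-E_1)(x_j-E_2)]$ has positive terms and is bounded in $k$. This bounds $M_k(E)-M_k(E_1)$ locally uniformly on the connected domain made of the two open half-planes and the open subinterval. By Vitali's theorem, $M_k\to M$ there.

For a real projector, $M_0-M_k=\sigma b_k^2/\Delta_k$, and $\Delta_k$ has no nonreal zeros or poles. All nonreal zeros of $M_0-M_k$ thus have even order. By Hurwitz's theorem the same holds for $M_0-M$, which is a contradiction. ∎

A two-projector example shows the difference. Take $l=0$ and constant $V$, with signs chosen so that $d_1=d_2$. Let $D=\lambda_2-\lambda_1$, and let $W=w(|e_1\rangle\langle e_1|+|e_2\rangle\langle e_2|)$ with $0<w<D$. Then

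$$\Phi=\frac{wd_1^2\,\big[(\lambda_1-E)(\lambda_1+w-E)+(\lambda_2-E)(\lambda_2+w-E)\big]}{(\lambda_1-E)^2(\lambda_2-E)^2}.$$

The numerator has simple zeros at $\frac12\big(\lambda_1+\lambda_2+w\pm i\sqrt{D^2-w^2}\big)$. By Theorem 4, no sequence of real projectors converges to this target. Direct substitution shows that the complex projector

$$\beta=\sqrt{w(1+w/D)}\;e_1+i\sqrt{w(1-w/D)}\;e_2$$

reproduces it at every energy.

It remains to choose one local potential that satisfies Eq. (7) in every channel of interest. This is where the augmentation of Ramer and Rappe is useful. For a given atom, Eq. (7) can be read from the usual plot of the phases. Two sufficient conditions can also be proved.

For the first, let $\Lambda_l$ be the largest number with $\theta_0(E+\Lambda_l)-\theta_0(E)\le\pi$ for all $E$. This is the infimum of the level spacings of $h$ over all boundary conditions. By the comparison principle, $0\le\sigma W\le\Lambda_l$ implies Eq. (7). The inequalities are strict if $\sigma W$ is positive definite and $\|W\|<\Lambda_l$.

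A constant added to $V$ does not change $\Lambda_l$. Suppose, then, that the nonlocal parts in the treated channels satisfy $A\le W_l\le A+\Lambda_l$ for one constant $A$. A square step of height $A$ and radius $r_c$ reduces all of these channels to one projector each. As in the DNL method, the step also acts on the channels that carry no projector.

For the second condition, let $T_\nu=-d^2/dr^2+(\nu^2-\frac14)/r^2$. If $\sigma W$ is positive definite and, for some $\nu>0$ and some constant $c$,

$$T_\nu+c\le h\le T_{\nu+2}+c,\qquad T_\nu+c\le H\le T_{\nu+2}+c, \tag{13}$$

then Eq. (7) holds strictly.

By the comparison principle, it suffices to show that the phases of $T_\nu$ and $T_{\nu+2}$ differ by less than $\pi$. This is a form of the known interlacing of Bessel zeros [20]. Let $u$ now be the regular solution for $T_{\nu+1}$, and put $a=\nu+\frac12$. For $E\ne0$, the functions $u_-=u'+au/r$ and $u_+=(a+1)u/r-u'$ are the regular solutions for $T_\nu$ and $T_{\nu+2}$. Differentiation gives $[r(Eu^2-u_-u_+)]'=2Eu^2$, and

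$$u_-u_+'-u_-'u_+=\frac{2a+1}{r}\,(Eu^2-u_-u_+)=\frac{2(2a+1)E}{r^2}\int_0^ru^2\,dr'\ne0 .$$

At $E=0$ the two solutions are different powers of $r$, so their Wronskian is again nonzero. The phase difference is continuous and tends to zero at $-\infty$, so it never reaches $\pi$.

For constant $V$, this also gives $\Lambda_l\ge(4l+6)/r_c^2$, because $T_{l+1/2}+(4l+6)/r_c^2\le T_{l+5/2}$.

We now take the AE atom itself as the target, with a constant local potential and $\sigma=-1$. For $l\ge1$, Eq. (13) holds with $c=V$ and $\nu=\max(l-\frac32,\frac12)$ whenever

$$0<V-V_{\rm AE}(r)\le\frac{4l-2}{r^2}\qquad(r<r_c). \tag{14}$$

For the Coulomb potential $-2Z/r$ and $V=-2Z/r_c$, the maximum of $r^2(V-V_{\rm AE})$ is $Zr_c/2$. Equation (14) then becomes $Zr_c\le8l-4$.

For $l=0$ we take $\nu=\frac14$ and $c=-16Z^2/3$. The lower bounds in Eq. (13) follow from $2Z/r\le3/(16r^2)+16Z^2/3$. The upper bounds require $16(Zr_c)^2/3-2Zr_c\le77/16$, which holds for $Zr_c\le1$.

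Table I collects these radii. In each listed channel the core may extend at least to the maximum of the lowest orbital. For $Zr_c\le1$, the same flat local potential serves every angular momentum.

**Table I.** Core radii for which Theorems 1 and 2 are proved to apply to the Coulomb potential with $V=-2Z/r_c$. The bounds are sufficient and are not claimed to be optimal.

| Channel | $\nu$ | Proved for $Zr_c\le$ | $Zr$ at the maximum of the lowest orbital |
|---|---|---|---|
| $s$ | 1/4 | 1 | 1 |
| $p$ | 1/2 | 4 | 4 |
| $d$ | 1/2 | 12 | 9 |
| $f$ | 3/2 | 20 | 16 |

An exact copy of an AE channel includes its core states. The AE target is therefore appropriate for channels that have none, such as $2p$, $3d$ and $4f$. In other channels one takes a ghost-free PS as the target, or fits the valence phase directly by Theorem 3.

The results have three limitations.

1. They concern a given screened Hamiltonian, with a nonuniform change of screening inside the core controlled only by the Corollary. We have not proved exact chemical hardness, nor self-consistent agreement of the kind tested numerically in Ref. [7].
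2. A complex projector is not invariant under time reversal. The Corollary bounds the effect of this on the eigenvalues, and the effect vanishes for a muffin-tin potential. At a general $\vec k$ point the cost is that of one real projector, but real-arithmetic shortcuts are lost.
3. No numerical tests are reported. We have not checked Eq. (7) for many-electron atoms, and Theorem 2 gives no estimate of the plane-wave cutoff needed for a given tolerance.

In this paper, we have found the necessary and sufficient condition for one core-confined projector to reproduce a given Hamiltonian's scattering at all energies. Under the strict form of that condition, one smooth, static projector conserves the logarithmic derivative and the norm at arbitrarily many reference energies, without ghosts. Existing constructions need further projectors or an energy-dependent potential for this. For any fixed local potential, the best projector is the solution of a convex problem, and it can attain accuracies that no real projector can.
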